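# A short proof that one-swap robustness of Chamberlin–Courant elections is hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bredereck, Faliszewski, Kaczmarczyk, Niedermeier, Skowron and Talmon proved that it is NP-hard, and W[1]-hard with respect to the committee size, to decide whether one swap of adjacent candidates can change the outcome of a Borda Chamberlin–Courant election. We replace their proof of several pages by a half-page reduction from Independent Set. It uses no dummy candidates and rests on one counting identity. The same identity gives a short proof of their Θ₂ᵖ-completeness theorem for membership in a winning committee. We also give a short proof of their hardness theorem for Gehrlein weakly-stable rules and strengthen it to a single swap.

## 1. Introduction

An *election* consists of $m$ candidates and a list of votes, each a linear order of the candidates. A *committee* is a set of $k$ candidates.

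The *loss* of a nonempty set $W$ of candidates in a vote is the number of candidates ranked above all members of $W$. Write $\ell(W)$ for the sum of these losses over all votes. The Borda Chamberlin–Courant rule, **β-CC**, outputs all committees of minimum loss. This is the usual definition, since the Borda score of a voter's favourite member of $W$ is $m-1$ minus the loss.

A *swap* exchanges two adjacent candidates in one vote. In **Robustness Radius** we are given an election, a committee size $k$ and a budget $B$. We ask whether at most $B$ swaps can change the set of winning committees.

Our subject is the central hardness theorem of Bredereck et al. [1, Theorem 9].

> **Theorem 1.** Robustness Radius for β-CC is NP-hard, and W[1]-hard with respect to $k$, even when $B=1$. This remains true if a winning committee is supplied with the input.

The last sentence corresponds to a remark that follows the proof in [1].

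### Previous work

The simplest proof of Theorem 1 that I know of is the one in [1]. It reduces from Multicolored Independent Set on regular graphs. It builds a "safe" committee and tunes four groups of voters so that this committee ties with those encoding independent sets. It then excludes all other committees in five cases, using long blocks of dummy candidates.

Later work treats neighbouring problems.

- Misra and Sonar [2] study Robustness Radius on nearly structured profiles and for approval ballots. For approval ballots they obtain W[2]-hardness. Faliszewski, Gawron and Kusek [3] treat a large class of approval rules.
- Sonar, Dey and Misra [4] show that verifying a β-CC winning committee is coNP-complete. Their reduction, from 3-Hitting Set, also uses blocks of dummy candidates. They prove Θ₂ᵖ-completeness of membership for several versions of the rule.
- For approval ballots, Janeczko and Faliszewski [5] give a short reduction from Independent Set to tie detection. Zech, Boehmer, Elkind and Teh [6] use a related reduction to study how winning committees change when approvals change.

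### What is new

The main contribution is a simpler proof of Theorem 1. Its key step is to put one compulsory candidate $z$ among the first three positions of *every* vote. Everything below $z$ is then irrelevant, so no dummy candidates are needed. With suitable vote multiplicities, the loss of a committee is a constant plus four times the number of edges it contains. The safe committee can then be just another independent set, and the required tie holds automatically.

Two ingredients are borrowed. Votes of the form $u\succ v\succ z$ form one of the four voter groups in [1]. Planting an independent set by a graph join, and padding to equalize the vertices' contributions, are used for approval ballots in [5].

| | Proof in [1] | This proof |
|---|---|---|
| Source problem | Regular Multicolored Independent Set | Independent Set |
| Special candidates | three | one |
| Dummy candidates | a private block for every voter | none |
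| Positions specified per vote | polynomially many | at most three |
| Analysis | two exact score computations and five cases | one identity and a one-line bound |

Section 2 contains the whole proof of Theorem 1. The only outside fact it uses is that Independent Set is NP-hard, and W[1]-hard with respect to the solution size [7, 8]. Sections 3 and 4 shorten the other two long hardness proofs of [1]. The remaining results of [1] are not reproved here.

## 2. Proof of Theorem 1

Let $(G,h)$ be an instance of Independent Set with $1\le h\le |V(G)|$. Form a graph $H$ from $G$ by adding a set $X$ of $h$ new vertices, pairwise non-adjacent and each adjacent to every vertex of $G$. The independent $h$-sets of $H$ are $X$ and the independent $h$-sets of $G$. Let $N=|V(H)|$.

**The election $\mathcal E(H)$.** The candidates are the vertices of $H$ and one more candidate $z$. For every ordered pair $(u,v)$ of distinct vertices, take

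- two votes $u\succ v\succ z\succ\cdots$ if $u$ and $v$ are adjacent;
- six votes $u\succ z\succ\cdots$ if they are not.

The dots stand for the remaining candidates in any order. Let $L$ be the total loss of $\{z\}$ in these votes, and add $L+3$ votes that rank $z$ first. There are $O(N^2)$ votes in all.

Set $k=h+1$ and $B=1$.

**The winners.** Let $S\subseteq V(H)$, and let $e(S)$ be the number of edges inside $S$. In the votes made for $(u,v)$ and $(v,u)$ together, the loss of $S\cup\{z\}$ is as follows.

| Number of $u,v$ in $S$ | 0 | 1 | 2 |
|---|---|---|---|
| $u,v$ adjacent | 8 | 2 | 0 |
| $u,v$ non-adjacent | 12 | 6 | 0 |

Each chosen vertex of the pair saves 6, and 4 is given back if both are chosen and they are adjacent. Every vertex lies in $N-1$ unordered pairs, so

$$\ell(S\cup\{z\})=L-6(N-1)|S|+4e(S). \tag{1}$$

In particular, $W_0=X\cup\{z\}$ has loss at most $L$, whereas every committee without $z$ has loss at least $L+3$. Hence the winners are exactly the committees $S\cup\{z\}$ with $S$ an independent $h$-set of $H$, and every other committee is worse by at least 3. The committee $W_0$ always wins, and we supply it with the input.

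**If $G$ has no independent $h$-set,** then $W_0$ is the only winner and leads by at least 3. A swap changes the loss of any committee by at most 1, so $W_0$ remains the only winner.

**If $G$ has an independent $h$-set $I$,** then $W_0$ and $I\cup\{z\}$ both win. Choose $x\in X$ and $u\in I$. They are adjacent, so there is a vote $x\succ u\succ z\succ\cdots$. Swapping $x$ and $u$ in this vote raises the loss of $W_0$ and lowers that of $I\cup\{z\}$. Thus $W_0$ no longer wins.

So one swap can change the outcome if and only if $G$ has an independent $h$-set. The reduction takes polynomial time and $k=h+1$, which proves both hardness claims. ∎

### Two consequences

**Every fixed budget.** Theorem 1 holds for every fixed $B\ge1$. Take $B$ copies of each vote. In a no-instance the lead is now at least $3B$, and $B$ swaps reduce it by at most $2B$. In a yes-instance one swap still suffices.

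**Running time.** For $B=1$, exhaustive search solves an instance of size $s$ in time $\binom mk s^{O(1)}$. Under the Exponential Time Hypothesis, Independent Set on $n$ vertices has no $2^{o(n)}$-time algorithm, and no $f(h)n^{o(h)}$-time algorithm for any computable $f$ [8, Chapter 14]. Our election has $m\le 2n+1$ and $k=h+1$. Under that hypothesis, therefore, the problem has neither a $2^{o(m)}s^{O(1)}$-time algorithm nor an $f(k)s^{o(k)}$-time algorithm.

## 3. Membership in a winning committee

The construction $\mathcal E(H)$ and identity (1) are valid for every graph $H$. They give a short proof of [1, Theorem 10], without the graph regularization and the blocks of edge candidates used in the appendix of [1].

Recall that Θ₂ᵖ is the class of problems solvable in polynomial time with non-adaptive queries to an NP oracle. As in [1] and [4], we start from Vertex Cover Member: given a graph $G$ and a vertex $w$, does some minimum vertex cover contain $w$? This problem is Θ₂ᵖ-complete [9].

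> **Theorem 2.** Deciding whether a given candidate belongs to some β-CC winning committee is Θ₂ᵖ-complete.

*Proof.* The upper bound is standard. For each of the polynomially many possible losses $t$, ask whether some committee has loss at most $t$, and whether some committee containing the given candidate does. Accept if the two minimum losses agree.

For hardness, let $(G,w)$ be given and put $n=|V(G)|$. Form $H$ from $G$ by adding a set $F$ of $n$ isolated vertices and a vertex $p$ adjacent only to $w$. Take $\mathcal E(H)$, add one further vote $u\succ z\succ\cdots$ for each $u\in V(G)$, and set $k=n+1$. By (1), every $n$-set $S\subseteq V(H)$ satisfies

$$\ell(S\cup\{z\})=c+4e(S)-|S\cap V(G)|,$$

where $c=L-6(N-1)n+n\le L$.

The committee $F\cup\{z\}$ has loss $c$, and a committee without $z$ has loss at least $L+3$. So every winner has the form $S\cup\{z\}$.

If $S$ contains an edge, then it omits a vertex of $F$. Exchanging an endpoint of the edge for that vertex lowers the loss by at least 3. Thus $S$ is independent in every winner. Moreover, every independent set of $G$ can be padded to size $n$ from $F$. Hence $S\cup\{z\}$ wins exactly when $S$ is independent and $S\cap V(G)$ is a maximum independent set of $G$.

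It follows that $p$ belongs to some winner if and only if some maximum independent set of $G$ avoids $w$. (Such a set has at most $n-1$ vertices, so there is room for $p$.) Equivalently, some minimum vertex cover contains $w$. ∎

## 4. Gehrlein weakly-stable rules

Say that $a$ *beats* $b$ if a strict majority of the votes rank $a$ above $b$. A committee is *weakly stable* if no non-member beats a member. A rule is *Gehrlein weakly-stable* if it outputs exactly the weakly stable committees whenever one exists.

Theorem 8 of [1] states that Robustness Radius is NP-hard for every such rule. Its proof has $k=1$ and an unbounded budget. By letting $k$ grow instead, we get a shorter proof and hardness for a single swap.

The encoding of weights by cycles follows Aziz et al. [10]. See also Gupta et al. [11] for the parameterized hardness of finding a weakly stable committee.

> **Theorem 3.** For every Gehrlein weakly-stable rule, Robustness Radius is NP-hard, and W[1]-hard with respect to $k$, even when $B=1$.

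*Proof.* We reduce from Clique, which is Independent Set in the complement graph. Given $(G,h)$ with $h\ge3$, put $q=\binom h2$ and $k=h(q+1)+q+1$. Build a digraph $D$ consisting of

- a directed cycle $K_u$ of length $q+1$ for each vertex $u$ of $G$;
- a node for each edge $uv$ of $G$, receiving one arc from $K_u$ and one from $K_v$;
- a node $y$ with arcs to all the nodes above;
- a directed cycle $X$ of length $k$, with an arc $x\to y$ from one node $x\in X$.

Call a set *closed* if no arc enters it from outside. A closed set contains each cycle entirely or not at all. If it contains a node outside $X$, then it contains $y$ and hence all of $X$. So $X$ is the only closed $k$-set of $D$.

Let $D'$ be $D$ without the arc $x\to y$. The set $X$ is still closed. Any other closed $k$-set of $D'$ consists of $y$, some $a$ cycles $K_u$, and $b\le\binom a2$ nodes for edges among the corresponding vertices, where

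$$a(q+1)+b=h(q+1)+q.$$

This gives $a\le h$, hence $b\le q$, and therefore $a=h$ and $b=q$. So these vertices form an $h$-clique. Conversely, every $h$-clique gives such a closed set.

We realize $D$ by McGarvey's construction [12]. For each arc $r\to s$, take the votes $r\succ s\succ R$ and $R^{\mathrm{rev}}\succ r\succ s$, where $R$ lists the other nodes and $R^{\mathrm{rev}}$ is its reversal. Each arc is then a majority of margin 2, and all other pairs are tied.

In every vote, insert a new dummy candidate between every two consecutive nodes, with one exception: leave $x$ and $y$ adjacent in one vote made for the arc $x\to y$. Each dummy is ranked below all nodes in every vote but its own.

There are more than four votes, so every node beats every dummy, even after one swap. There are more than $k$ nodes, so no weakly stable committee contains a dummy. The only available swap of two nodes exchanges $x$ and $y$, and it turns the majority relation on the nodes from $D$ into $D'$.

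The rule therefore outputs $\{X\}$ initially and after any other swap. After this swap it outputs the closed $k$-sets of $D'$. So one swap can change the outcome if and only if $G$ has an $h$-clique. The reduction takes polynomial time, and $k$ depends only on $h$. ∎
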